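\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\G}{\Gamma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\ExMap}{\operatorname{Map}^\dag}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Ein}{E_{\mathrm{int}}}
\newcommand{\Eor}{E_{\mathrm{or}}}
\newcommand{\lf}{\mathrm{lf}}
\let\emptyset\varnothing

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
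\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Proper homotopy types of surfaces and DNB maps]{The proper homotopy types of surfaces and the images of their Dehn--Nielsen--Baer maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dickmann--Hoganson--Kwak determined which orientable surfaces are properly homotopy equivalent to graphs. We classify all surfaces up to proper homotopy equivalence, with no restriction on type, orientability or boundary. The invariants are the end space with three distinguished subsets, a rank, and a parity. We prove both of their conjectures on the image of the induced map from the mapping class group of a surface to that of a graph. We also determine the noncompact orientable surfaces for which the outer action of the mapping class group lifts to the mapping class group of a graph.
\end{abstract}
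\maketitle

\section{Introduction}

In this paper a surface is a connected, second-countable, Hausdorff $2$-manifold. It may be nonorientable, and its boundary may be empty or noncompact. Graphs are connected and locally finite. Surfaces were classified up to homeomorphism by Ker\'ekj\'art\'o \cite{Ker}, Richards \cite{Ric} and Brown--Messer \cite{BM}. We study the coarser relation of proper homotopy equivalence (PHE).

Dickmann, Hoganson and Kwak \cite[Theorem 1.1]{DHK} proved that an orientable surface is PHE to a graph exactly when its boundary is nonempty and it has no boundary isolating curve. They asked for a classification of all surfaces up to PHE \cite[Problem 3.9]{DHK}. Our first result is such a classification.

A \textbf{pocket} in $S$ is a connected noncompact subsurface $Z\subset S\setminus\partial S$, closed in $S$, whose boundary is a single circle. When $\partial S\neq\emptyset$, the boundaries of pockets are the boundary isolating curves of \cite{DHK}. Put
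\[
Q(S):=H_1(S;\F)\big/\big\langle[\partial Z] : Z \text{ a pocket}\big\rangle,\qquad r(S):=\dim Q(S)\in\{0,1,\dots,\infty\}.
\]
We distinguish three subsets of the end space $E(S)$.
\begin{itemize}
\item $\Ein(S)$ is the set of \textbf{interior ends}, those with a neighborhood disjoint from $\partial S$.
\item $\Eor(S)$ is the set of interior ends that have an orientable neighborhood.
\item $E_\ell(S)$ is the set of ends all of whose neighborhoods contain a closed curve that is nonzero in $Q(S)$.
\end{itemize}
The first two are open and the third is closed. An interior end lies in $E_\ell(S)$ exactly when it is nonplanar (Lemma~\ref{lem:form}).

One more invariant is needed. If $\emptyset\neq E_\ell(S)\subset\Eor(S)$, choose an orientable pocket $Z$ that is a neighborhood of $E_\ell(S)$. The image of $H_1(Z;\F)$ has finite codimension in $Q(S)$, and the \textbf{parity} $\varepsilon(S)$ is this codimension modulo $2$. It does not depend on $Z$ (Proposition~\ref{prop:parity}). For all other surfaces set $\varepsilon(S)=0$.

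\begin{theorem}\label{thm:main}
Let $S$ and $S'$ be surfaces. A homeomorphism $h:E(S)\to E(S')$ is induced by a proper homotopy equivalence $S\to S'$ if and only if the following hold.
\begin{enumerate}
\item Either both surfaces have nonempty boundary, or both have empty boundary and they are both orientable or both nonorientable.
\item $h$ maps $\Ein(S)$, $\Eor(S)$, $E_\ell(S)$ onto $\Ein(S')$, $\Eor(S')$, $E_\ell(S')$ respectively.
\item $r(S)=r(S')$ and $\varepsilon(S)=\varepsilon(S')$.
\end{enumerate}
\end{theorem}

The surfaces that are PHE to graphs are those with $\partial S\ne\emptyset$ and $\Ein(S)=\emptyset$; see Remark~\ref{rem:graph}. At the other extreme every end is interior. There the theorem takes the following form, where $E_\infty$ denotes the set of nonplanar ends.

\begin{corollary}\label{cor:compact}
Let $S,S'$ be orientable surfaces with compact boundary, of genus $g,g'$ and with $b,b'\geq1$ boundary circles. They are PHE if and only if $(E(S),E_\infty(S))\cong(E(S'),E_\infty(S'))$ and
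\[
2g+b=2g'+b'\ \text{ if } g<\infty,\qquad b\equiv b' \!\!\pmod 2\ \text{ if } g=\infty.
\]
\end{corollary}

For example, the Loch Ness monster with one boundary circle is PHE to the one with three, but not to the one with two.

\medskip
\textbf{Mapping class groups.} We use the notation of \cite{DHK}. The group $\Map(S)$ consists of the homeomorphisms fixing $\partial S$ pointwise, orientation-preserving if $S$ is orientable, up to isotopy rel $\partial S$. The extended group $\ExMap(S)$ consists of all homeomorphisms up to isotopy. For a graph $\G$, the group $\Map(\G)$ of Algom-Kfir--Bestvina \cite{AB} consists of the PHEs of $\G$ up to proper homotopy. A PHE $\phi:S\to\G$ with proper homotopy inverse $\psi$ gives homomorphisms
\[
\Theta:\Map(S)\to\Map(\G),\qquad\widetilde\Theta:\ExMap(S)\to\Map(\G),\qquad[f]\mapsto[\phi f\psi].
\]

This construction is unavailable for infinite-type surfaces with compact boundary, and \cite[Question 1.3]{DHK} asks whether these have any geometrically meaningful homomorphism to some $\Map(\G)$. We answer the question under the following interpretation. A homomorphism $\rho:\Map(S)\to\Map(\G)$ is a \textbf{Dehn--Nielsen--Baer (DNB) map} if there is a homotopy equivalence $\phi:S\to\G$, not necessarily proper, with $\rho(f)\phi$ homotopic to $\phi f$ for all $f$. In other words, $\rho$ lifts the outer action on $\pi_1(S)$. We do not require $\rho$ to be continuous. A \emph{puncture} is an isolated planar interior end.

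\begin{theorem}\label{thm:existence}
A noncompact orientable surface $S$ admits a DNB map to the mapping class group of some graph if and only if the punctures are dense in $\Ein(S)$.
\end{theorem}

Thus the flute surface has a DNB map, while the Loch Ness monster and the sphere minus a Cantor set have none.

\medskip
\textbf{The image.} Let $\phi:S\to\G$ be a PHE, and let $\cB$ be the set of proper homotopy classes of the curves and lines $\phi|_c$, where $c$ runs over the components of $\partial S$. Let $\Map(\G,\cB)$ be the subgroup fixing every member of $\cB$ with its orientation. Let $\Map^\star(\G,\cB)$ be the subgroup permuting the members of $\cB$, with orientations disregarded. We prove \cite[Conjectures 1.5 and 1.7]{DHK}.

\begin{theorem}\label{thm:image}
For every surface $S$ that is PHE to a graph $\G$, the image of $\Theta$ is $\Map(\G,\cB)$ and the image of $\widetilde\Theta$ is $\Map^\star(\G,\cB)$.
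\end{theorem}

The first equality was known for finite graphs with finitely many rays attached, and in a version for limits of compactly supported classes \cite[Proposition 6.3 and Theorem 6.5]{DHK}. For orientable $S$ of infinite type, $\widetilde\Theta$ is injective \cite[Theorem 1.6]{DHK}, so we obtain $\ExMap(S)\cong\Map^\star(\G,\cB)$. We deduce Theorem~\ref{thm:image} from a statement about all surfaces with boundary.

\begin{theorem}\label{thm:rigid}
Let $f:S\to S'$ be a $\pi_1$-injective proper map between surfaces with nonempty boundary, and let $\beta:\partial S\to\partial S'$ be a homeomorphism. Suppose that $f|_c$ is properly homotopic to $\beta|_c$ in $S'$ for each component $c$ of $\partial S$. Then $f$ is properly homotopic to a homeomorphism that extends $\beta$.
\end{theorem}

\textbf{Dehn--Nielsen--Baer theory.} For compact surfaces, Theorem~\ref{thm:rigid} goes back to Nielsen. Das \cite{Das1,Das2} showed that PHEs of noncompact orientable surfaces without boundary are properly homotopic to homeomorphisms, and classified the $\pi_1$-injective proper maps between such surfaces. In particular, Theorem~\ref{thm:main} was known for orientable surfaces without boundary. For orientable surfaces with boundary and no interior ends, it amounts to \cite{DHK} combined with the classification of graphs \cite{ADMQ}. Our parity extends to surfaces with boundary the distinction between odd and even nonorientability in \cite{Ric}.

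The closest predecessor of Theorem~\ref{thm:rigid} is \cite[Theorem 4.8]{Das3}. It treats orientable surfaces whose boundary components are all compact, and maps that already restrict to coverings on these components. Like that result, ours uses the method of cutting along the frontiers of an exhaustion, developed for $3$-manifolds by Brown--Tucker \cite{BT}. We must also allow boundary lines, and assemble infinitely many unrelated homotopies into a proper one.

\medskip
\textbf{Outline.} Section~\ref{sec:prelim} collects background and constructs pockets. In Section~\ref{sec:not} we show that the conditions of Theorem~\ref{thm:main} are necessary, and in Section~\ref{sec:are} that they are sufficient. Section~\ref{sec:DNB} proves Theorem~\ref{thm:existence}. Section~\ref{sec:image} proves Theorems~\ref{thm:rigid} and~\ref{thm:image}.

\section{Preliminaries}\label{sec:prelim}

Homology has coefficients in $\F$ unless others are shown, and $\simeq_p$ denotes proper homotopy. Surfaces are triangulated, and we subdivide whenever convenient. Subsurfaces are piecewise linear and are closed subsets. We write $\Int$ and $\fr$ for topological interior and frontier.

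\subsection{Ends and infinite graphs}

Let $X$ be a connected locally finite complex. Its end compactification $X\cup E(X)$ is compact and metrizable. A proper map $f$ extends continuously over the ends, and the induced map $Ef$ of end spaces depends only on the proper homotopy class of $f$. The unbounded components of complements of compact sets give a basis of neighborhoods of the ends. This has the following consequence.
\begin{itemize}
\item[($*$)] Let $Y_1,Y_2,\dots$ be a locally finite sequence of connected subsets of $X$, with closures $\overline Y_k$ in $X\cup E(X)$. If some points $y_k\in\overline Y_k$ converge to an end $e$, then the sets $\overline Y_k$ converge to $e$.
\end{itemize}

For a graph $\G$, let $E_\ell(\G)$ be the set of ends all of whose neighborhoods contain an embedded circle. It is empty exactly when the rank $\rk\G$ is finite. The following is elementary for finite graphs.

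\begin{theorem}[{\cite[Theorem 2.7]{ADMQ}}]\label{thm:graphs}
If $\G,\G'$ are graphs of equal rank, then every homeomorphism $(E(\G),E_\ell(\G))\to(E(\G'),E_\ell(\G'))$ is induced by a PHE.
\end{theorem}

The homotopy extension property and the gluing lemma hold for proper maps, with the usual proofs; see \cite[Chapter I]{BQ}.

\begin{fact}\label{fact:glue}
Let $(Y,B)$ be a finite-dimensional, locally finite simplicial pair, possibly disconnected.
\begin{enumerate}
\item If $f$ is a proper map on $Y$, then every proper homotopy of $f|_B$ extends to a proper homotopy of $f$.
\item Let $u:\G\to\G'$ be a PHE, and let $\alpha:B\to\G$ and $\alpha':B\to\G'$ be proper maps with $u\alpha\simeq_p\alpha'$. Then $u$ extends to a PHE $\G\cup_\alpha Y\to\G'\cup_{\alpha'}Y$ that is the identity on $Y$ outside a regular neighborhood of $B$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:diagonal}
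Let $u,v:\bigsqcup_{i\ge1}B_i\to X$ be proper maps with $u|_{B_i}\simeq_p v|_{B_i}$ for all $i$. Suppose that for each compact $K\subset X$ and all but finitely many $i$, this homotopy can be chosen to miss $K$. Then $u\simeq_p v$.
\end{lemma}

\begin{proof}
Take a compact exhaustion $\emptyset=K_0\subset K_1\subset\cdots$ of $X$. On $B_i$ use a proper homotopy that misses $K_{n(i)}$, with $n(i)\le i$ as large as possible. Then $n(i)\to\infty$, so each compact set meets only finitely many of these homotopies.
\end{proof}

\begin{lemma}\label{lem:ends}
Suppose $X$ is the union of a subcomplex $B$ and a locally finite family of disjoint connected subcomplexes $Z_i$, with each $B\cap Z_i$ nonempty, compact and connected.
\begin{enumerate}
\item Let $K\subset B$ be a finite subcomplex containing every $B\cap Z_i$ that it meets, and let $T$ be a component of $B\setminus K$. The union $T^+$ of $T$ and the $Z_i$ that meet $T$ is a component of $X\setminus K$.
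\item $B$ is connected, and inclusion identifies $E(B)$ with $E(X)\setminus\bigcup_iE(Z_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $T^+$ is connected, and it is open and closed in $X\setminus K$. This proves (1), and the case $K=\emptyset$ shows that $B$ is connected. The subcomplexes $K$ in (1) exhaust $B$, so $E(B)\to E(X)$ is injective, hence an embedding. An end outside its image has a connected neighborhood missing $B$, and this lies in some $Z_i$. Conversely, $Z_i\setminus B$ is a neighborhood of every end of $Z_i$.
\end{proof}

\subsection{Surfaces}

An \emph{exhaustion} of a surface $S$ will mean a sequence of compact connected subsurfaces $K_n\subset\Int K_{n+1}$ with union $S$, with the following properties. Each $\fr K_n$ is a disjoint union of interior circles and properly embedded arcs, no component of $S\setminus K_n$ is relatively compact, and $K_1$ meets $\partial S$ if $\partial S\ne\emptyset$. Every surface has an exhaustion; for compact $S$ we have $K_n=S$.

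A closed curve is \emph{essential} if it is not null-homotopic. An inessential simple closed curve bounds a disk \cite[Theorem 1.7]{Eps}.

A noncompact nonorientable surface without boundary, all of whose ends are orientable, is \emph{odd} or \emph{even} according to the number of crosscaps in its sufficiently large compact subsurfaces. The \emph{orientability classes} are: orientable, odd, even, and having a nonorientable end.

\begin{theorem}[{\cite{Ker}, \cite[Theorem 1 and its proof]{Ric}}]\label{thm:KR}
Let $S,S'$ be noncompact surfaces without boundary, of the same genus and orientability class. Every homeomorphism $E(S)\to E(S')$ that matches the nonplanar ends and matches the nonorientable ends is induced by a homeomorphism $S\to S'$.
\end{theorem}

\subsection{Pockets}

The ends of a pocket $Z$ form a compact open subset $E(Z)$ of $\Ein(S)$. Call $Z$ \textbf{tight} if it is planar whenever all its ends are planar, and orientable whenever all its ends are orientable. The ends of a tight pocket determine its genus ($0$ or $\infty$) and its orientability class. Capping with disks and applying Theorem~\ref{thm:KR} gives the following.

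\begin{corollary}\label{cor:tight}
If $Z,Z'$ are tight pockets, then every homeomorphism $E(Z)\to E(Z')$ that matches the nonplanar ends and matches the nonorientable ends is induced by a homeomorphism $Z\to Z'$.
\end{corollary}

\begin{lemma}\label{lem:pocket}
Let $C\subset\Ein(S)$ be nonempty, compact and open, and let $V\subset S$ be a connected open neighborhood of $C$. Then $V$ contains a tight pocket $Z$ with $E(Z)=C$. Moreover, $V\setminus Z$ is connected.
\end{lemma}

\begin{proof}
Let $U_1,\dots,U_m$ be the closures of the components of $S\setminus K_n$ that have an end in $C$. By compactness, for large $n$ each $U_j$ lies in $V\setminus\partial S$ and has all its ends in $C$. For large $n$ it is also planar, or orientable, if all ends in $C$ are. Remove from $U_j$ neighborhoods of arcs joining distinct boundary circles until it becomes a pocket. Deleting a pocket from a connected open set containing it leaves a connected set, because the frontier of a pocket is a single circle. So we can join the $m$ pockets by $m-1$ disjoint bands in $V\setminus\partial S$. Their boundary connected sum is the required $Z$.
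\end{proof}

A \textbf{pocket system} is a locally finite family of disjoint tight pockets whose end sets cover $\Ein(S)$.

\begin{lemma}\label{lem:system}
There is a partition of $\Ein(S)$ into compact open sets such that every finer partition into compact open sets equals $\{E(Z_i)\}$ for some pocket system $\{Z_i\}$.
\end{lemma}

\begin{proof}
Consider all components of the sets $S\setminus K_n$, $n\ge1$, that miss $\partial S$. Any two are nested or disjoint. The maximal ones form a locally finite family, since each $n$ contributes finitely many, and their end sets partition $\Ein(S)$. A finer partition splits each of these end sets into finitely many parts. Apply Lemma~\ref{lem:pocket} to the parts one after another, inside the corresponding component with the earlier pockets deleted.
\end{proof}

\section{Surfaces not properly homotopy equivalent to each other}\label{sec:not}

We show that the data in Theorem~\ref{thm:main} are invariant. The idea of detecting interior ends by a top-degree invariant at infinity comes from \cite[Section 3]{DHK}. We use homology instead of cohomology and keep track of supports.

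\subsection{Homology at infinity}

Let $R$ be $\F$ or $\Z$. The homology of the complex of possibly infinite simplicial chains is $H^{\lf}_*(S;R)$. The homology of its quotient by the finite chains is $H^\infty_*(S;R)$. Both are functors on the proper homotopy category; see \cite[Chapter 11]{Geo}.

Since there are no $3$-simplices, a class $\zeta\in H_2^\infty(S;R)$ is a $2$-chain with finite boundary, taken modulo finite chains. Let $\supp\zeta\subset E(S)$ be the set of ends at which the triangles with nonzero coefficient accumulate. We write $[Z]$ for the sum of the triangles of a subsurface $Z$.

\begin{lemma}\label{lem:chains}
Let $S$ be a surface.
\begin{enumerate}
\item The map $\supp$ is a bijection from $H_2^\infty(S;\F)$ to the set of compact open subsets of $\Ein(S)$.
\item The supports of classes in $H_2^\infty(S;\Z)$ are the compact open subsets of $\Eor(S)$.
\item $H_2^{\lf}(S;\F)\neq0$ if and only if $\partial S=\emptyset$, and $H_2^{\lf}(S;\Z)\ne0$ if and only if $\partial S=\emptyset$ and $S$ is orientable.
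\item $Q(S)$ is naturally the image of $H_1(S)\to H_1^{\lf}(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be a $2$-chain with $\partial z\subset\Int K_n$, and let $U$ be the closure of a component of $S\setminus K_n$. Two coherently oriented triangles of $U$ that share an edge have the same coefficient in $z$. A triangle of $U$ with an edge in $\partial S$ has coefficient zero. So either $z$ vanishes on $U$, or it is nonzero on every triangle of $U$. In the second case $U$ misses $\partial S$, and $U$ is orientable if $R=\Z$.

Thus supports have the stated form, and a mod $2$ class is determined by its support. The fundamental chains of the pockets of Lemma~\ref{lem:pocket} realize all the nonempty sets listed. This proves (1) and (2). The same reasoning with $U=S$ proves (3).

By (1), a mod $2$ chain with finite boundary is either finite or differs by a finite chain from $[Z]$ for a pocket $Z$. So the kernel of $H_1(S)\to H_1^{\lf}(S)$ is spanned by the classes $[\partial Z]$, which is (4).
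\end{proof}

\begin{proposition}\label{prop:invariants}
Let $f:S\to S'$ be a PHE. Then conditions (1) and (2) of Theorem~\ref{thm:main} hold for $h=Ef$, and $f_*:Q(S)\to Q(S')$ is an isomorphism. Moreover, $\supp f_*\zeta=Ef(\supp\zeta)$ for all $\zeta\in H_2^\infty(S;R)$.
\end{proposition}

\begin{proof}
Continuity on the end compactification gives $\supp f_*\zeta\subset Ef(\supp\zeta)$. Applying this to a proper homotopy inverse gives equality. Lemma~\ref{lem:chains} now yields every assertion except the one about $E_\ell$. That one holds because $f_*$ is an isomorphism on $Q$, and curves converging to $e$ have images converging to $Ef(e)$.
\end{proof}

\subsection{The parity}

For $Y\subset S$, let $Q_Y$ be the image of $H_1(Y)$ in $Q(S)$. The boundary of a pocket separates $S$, so the mod $2$ intersection form $x\cdot y$ descends to $Q(S)$.

\begin{lemma}\label{lem:form}
Let $W$ be a finite union of disjoint pockets.
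\begin{enumerate}
\item The form is nondegenerate on $Q_W$, and $Q(S)=Q_W\oplus Q_W^\perp$. If $\partial S=\emptyset$, the form is nondegenerate on $Q(S)$.
\item If $Z$ is a planar pocket, then $Q_Z=0$. An interior end lies in $E_\ell(S)$ if and only if it is nonplanar.
\item If $W$ is a neighborhood of $E_\ell(S)$, then $Q_W$ has finite codimension.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Z$ be a pocket and let $x\in H_1(Z)$ be orthogonal to $H_1(Z)$. Choose $K_n$ containing $\partial Z$ and a cycle representing $x$. In each component of $Z\setminus K_n$ choose a pocket containing all the ends of that component. Deleting the interiors of these pockets from $Z$ leaves a compact surface $Y$ carrying $x$. The radical of the form on $H_1(Y)$ is spanned by the boundary circles, and each of these bounds a pocket. So $x=0$ in $Q(S)$. Hence the form is nondegenerate on $Q_Z$, and therefore on $Q_W$. When $\partial S=\emptyset$, the same argument applies with $S$ in place of $Z$.

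The circles of $\partial W$ separate $S$, so $Q(S)=Q_W+Q_{S\setminus W}$. The two summands are orthogonal, and the splitting follows.

(2) The form vanishes on a planar pocket, so $Q_Z=0$ by (1). A planar interior end has such a pocket as a neighborhood. Every neighborhood of a nonplanar end contains curves with $x\cdot y=1$, and these are nonzero in $Q(S)$.

(3) By compactness, for large $n$ each component $U$ of $S\setminus K_n$ either lies in $W$ or has $Q_U=0$. The cokernel of $H_1(S\setminus K_n)\to H_1(S)$ embeds in $H_1(K_n,\fr K_n)$, which is finite-dimensional.
\end{proof}

A PHE need not preserve the intersection form, but it does so near interior ends.

\begin{lemma}\label{lem:intersection}
Let $f:S\to S'$ be a PHE and $Z\subset S$ a pocket. There is a compact set $K$ such that $f_*x\cdot f_*y=x\cdot y$ for all $x\in H_1(Z\setminus K)$ and all $y\in H_1(S)$.
\end{lemma}

\begin{proof}
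Let $Z'\subset S'$ be a pocket with $E(Z')=Ef(E(Z))$, and let $g:S'\to S$ be a simplicial proper homotopy inverse of $f$. By Lemma~\ref{lem:chains}(1) and Proposition~\ref{prop:invariants}, the chain $g_\#[Z']-[Z]$ is finite. The closed set $g(S'\setminus\Int Z')$ accumulates at no end of $Z$, so it meets $Z$ in a compact set. Hence there is a finite subcomplex $K\supset\partial Z$ such that $g(\partial S')$ misses $Z\setminus K$, and $g_\#[S']$ has coefficient $1$ on every triangle of $Z$ not in $K$.

Represent $x$ by closed curves in $Z\setminus K$ transverse to the $1$-skeleton. Counting their crossings with edges defines a finitely supported cocycle $a$, the Poincar\'e--Lefschetz dual of $x$. Thus $a\frown[S]$ represents $x$, and $a(y)=x\cdot y$.

The cocycle $g^\#a$ is finitely supported and vanishes on $\partial S'$. It is therefore dual to the class $x'\in H_1(S')$ of $g^\#a\frown[S']$. Order the vertices so that $g$ is weakly increasing. By the choice of $K$,
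\[
g_\#\big(g^\#a\frown[S']\big)=a\frown g_\#[S']=a\frown[S].
\]
So $g_*x'=x$, that is, $x'=f_*x$. Finally, $x'\cdot f_*y=(g^\#a)(f_*y)=a(y)=x\cdot y$.
\end{proof}

\begin{proposition}\label{prop:parity}
Let $f:S\to S'$ be a PHE, and suppose $\emptyset\ne E_\ell(S)\subset\Eor(S)$. Let $W$ and $W'$ be finite unions of disjoint orientable pockets that are neighborhoods of $E_\ell(S)$ and $E_\ell(S')$ respectively. Then
\[
\codim Q_W\equiv\codim Q_{W'}\pmod 2.
\]
In particular, $\varepsilon(S)$ is well defined, can be computed from any such $W$, and equals $\varepsilon(S')$.
\end{proposition}

\begin{proof}
We use the following linear algebra. Let $A\subset B$ be subspaces of finite codimension in a space $Q$ with a symmetric bilinear form. Suppose that $Q=A\oplus A^\perp$, and that the form is nondegenerate and alternating on $B$. Then $B$ is the orthogonal sum of $A$ and $B\cap A^\perp$. The second summand is a finite-dimensional symplectic space, so $\codim A\equiv\codim B\pmod2$.

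Choose $K$ satisfying Lemma~\ref{lem:intersection} for every component of $W$. For large $n$, each component of $S\setminus K_n$ with an end in $E_\ell(S)$ lies in $(W\setminus K)\cap f^{-1}(W')$. In each such component choose a pocket containing all its ends. Let $W_0$ be the union of these pockets, and put $A=Q_{W_0}$.

By Lemma~\ref{lem:form}, $A$ has finite codimension and $Q(S)=A\oplus A^\perp$. By Lemma~\ref{lem:intersection}, $(f_*A)^\perp=f_*(A^\perp)$, so $Q(S')=f_*A\oplus(f_*A)^\perp$. The forms on $Q_W$ and $Q_{W'}$ are nondegenerate, and they are alternating because $W$ and $W'$ are orientable. Applying the first paragraph to $A\subset Q_W$ and to $f_*A\subset Q_{W'}$ gives
\[
\codim Q_W\equiv\codim A=\codim f_*A\equiv\codim Q_{W'}\pmod 2.
\]
For the last assertion, a suitable single pocket exists by Lemma~\ref{lem:pocket}, and the case $f=\mathrm{id}$ shows that the choice does not matter.
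\end{proof}

Propositions~\ref{prop:invariants} and~\ref{prop:parity} prove the forward direction of Theorem~\ref{thm:main}.

\section{Surfaces properly homotopy equivalent to each other}\label{sec:are}

For surfaces with boundary, the reverse direction has three steps:
\begin{enumerate}
\item retract each surface onto a graph with tight pockets attached;
\item move handles and crosscaps out of the pockets until the two graphs are PHE;
\item glue a PHE of the graphs to homeomorphisms of the pockets.
\end{enumerate}
The first step is a relative form of the piece-by-piece retraction in \cite[Section 4]{DHK}.

\begin{proposition}\label{prop:spine}
Suppose $\partial S\neq\emptyset$, and let $\{Z_i\}$ be a pocket system. Then $S$ properly deformation retracts onto a subcomplex $X=\G\cup\bigcup_iZ_i$, where $\G$ is a graph meeting each $Z_i$ in an arc $p_i\subset\partial Z_i$. Moreover,
\[
E(\G)=E(S)\setminus\Ein(S)\qquad\text{and}\qquad Q(S)=H_1(\G)\oplus\bigoplus_iQ_{Z_i}.
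\]
\end{proposition}

We call $\G$ a \textbf{spine} of the pocket system.

\begin{proof}
Let $A=S\setminus\bigcup_i\Int Z_i$. By Lemma~\ref{lem:ends}, $A$ is a connected surface, and each of its ends is a limit of points of $\partial S$. Let $A^*$ be the dual graph of the triangulation of $A$, which has the same ends as $A$. Call a triangle a \emph{root} if it has an edge in $\partial S$. After finitely many vertices are deleted from $A^*$, every infinite component contains a root.

We partition the vertices of $A^*$ into finite connected sets, each containing a root. If $A^*$ is finite, one set suffices. Otherwise enumerate the vertices. Suppose the sets chosen so far have union $F$, and that all components of $A^*\setminus F$ are infinite. Join the first vertex outside $F$ to a root by a path $q$ in $A^*\setminus F$. The next set consists of $q$ and all finite components of $A^*\setminus(F\cup q)$. There are finitely many such components and each is adjacent to $q$, so the induction continues.

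In each set choose a root and a spanning tree. Collapse the root from an edge in $\partial S$. Then collapse each further triangle from the edge it shares with its parent in the tree. The collapses for one set take place in a finite union of triangles and fix its frontier. So together they define a proper deformation retraction of $S$ onto $X=G\cup\bigcup_iZ_i$, where $G\subset A$ is a $1$-complex containing every $\partial Z_i$. Let $\G$ be $G$ with one open edge of each $\partial Z_i$ deleted. Then $X=\G\cup\bigcup_iZ_i$, and Lemma~\ref{lem:ends} shows that $\G$ is connected and has the stated ends.

Since the $p_i$ are arcs, $H_1(X)=H_1(\G)\oplus\bigoplus_iH_1(Z_i)$. A $2$-chain of $X$ is a sum of chains $z_i$ in the disjoint sets $Z_i$. Its boundary is finite exactly when every $\partial z_i$ is finite and almost all of them vanish. So the kernel of $H_1(X)\to H_1^{\lf}(X)$ is a direct sum of subspaces of the $H_1(Z_i)$. The splitting now follows from Lemma~\ref{lem:chains}(4).
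\end{proof}

\begin{remark}\label{rem:graph}
If $\partial S\ne\emptyset$ and $\Ein(S)=\emptyset$, then $S$ is PHE to its spine. Conversely, $H_2^{\lf}$ and $H_2^\infty$ vanish for a graph, so by Lemma~\ref{lem:chains} a surface that is PHE to a graph has both properties. This is \cite[Theorem 1.1]{DHK}, here without orientability.
\end{remark}

A nonplanar tight pocket $Z$ has infinite genus, so its interior contains a one-holed torus. Join this torus to $\partial Z$ by an arc, and let $Y$ be a regular neighborhood in $Z$ of the torus, the arc and $\partial Z$. Then $Z^-=\overline{Z\setminus Y}$ is a tight pocket with the same ends. We say that $Z^-$ is obtained by \textbf{trimming a handle}. If $Z$ is nonorientable, we can \textbf{trim a crosscap} in the same way, using a M\"obius band.

We have $Q_Z=Q_{Z^-}+Q_Y$, with orthogonal summands. Both boundary circles of $Y$ vanish in $Q(S)$, and they span the radical of the form on $H_1(Y)$. So the sum is direct, and $Q_Y$ has dimension $2$ for a handle and $1$ for a crosscap. By Proposition~\ref{prop:spine}, trimming a handle raises the rank of the spine by $2$, and trimming a crosscap raises it by $1$.

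\begin{lemma}\label{lem:trim}
Suppose $\partial S\neq\emptyset$. Let $\{Z_i\}$ be obtained from a pocket system by finitely many trimmings of each pocket, including at least one handle from every nonplanar pocket. Then every spine $\G$ of $\{Z_i\}$ satisfies $E_\ell(\G)=E_\ell(S)\setminus\Ein(S)$.
\end{lemma}

\begin{proof}
Embedded circles in $\G$ are nonzero in $Q(S)$, which gives one inclusion.

For the other, let $e\in E(\G)\setminus E_\ell(\G)$. Then $e$ has arbitrarily small neighborhoods $T\subset\G$ as in Lemma~\ref{lem:ends}(1) that contain no circle. The retraction carries every closed curve sufficiently near $e$ into $T^+$. So the class of such a curve lies in
\begin{equation}\label{eq:local}
\bigoplus_{p_i\subset T}Q_{Z_i}.
\end{equation}
A trimmed handle contains curves $x,y$ with $x\cdot y=1$ that miss all the $Z_i$, so $x\notin\bigoplus_iQ_{Z_i}$. Hence the trimmed handles do not accumulate at $e$. By ($*$), applied to the original pockets, the nonplanar pockets do not accumulate at $e$ either. For small $T$, the space \eqref{eq:local} is therefore zero by Lemma~\ref{lem:form}(2). Thus $e\notin E_\ell(S)$.
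\end{proof}

\begin{proof}[Proof of the reverse direction of Theorem~\ref{thm:main}]
Suppose first that the boundaries are empty. By Lemma~\ref{lem:form}, $E_\ell(S)$ is the set of nonplanar ends, and $r(S)$ is the rank of the intersection form. This rank is twice the genus if $S$ is orientable, and the number of crosscaps otherwise. If $S$ is noncompact and nonorientable with only orientable ends, then it is odd or even according to $r(S)$ when the genus is finite, and according to $\varepsilon(S)$ when the genus is infinite. (In the latter case compute $\varepsilon(S)$ from an orientable pocket containing all the ends.) So $h$ is induced by a homeomorphism, by Theorem~\ref{thm:KR} or the classification of closed surfaces.

Now suppose that the boundaries are nonempty. Take the partitions given by Lemma~\ref{lem:system} for $S$ and $S'$, compare them using $h$, and pass to a common refinement. This gives pocket systems $\{Z_i\}$ and $\{Z_i'\}$ with $h(E(Z_i))=E(Z_i')$. Trim a handle from every nonplanar pocket, and let $\G,\G'$ be spines. By Lemma~\ref{lem:trim}, $h$ restricts to a homeomorphism $(E(\G),E_\ell(\G))\to(E(\G'),E_\ell(\G'))$. This remains true after finitely many further trimmings. We arrange that $\rk\G=\rk\G'$, in four cases.
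\begin{itemize}
\item If $E_\ell(S)\not\subset\Ein(S)$, both ranks are infinite. In the other three cases both are finite.
\item If $E_\ell(S)=\emptyset$, all the pockets are planar, so $\rk\G=r(S)=r(S')=\rk\G'$.
\item If $E_\ell(S)\subset\Ein(S)$ but $E_\ell(S)\not\subset\Eor(S)$, both systems contain a pocket with a nonorientable end. Trim crosscaps on the side of smaller rank.
\item If $\emptyset\ne E_\ell(S)\subset\Eor(S)$, all the pockets are orientable. Only finitely many are nonplanar, since $E_\ell(S)$ is compact. Their union $W$ satisfies $\rk\G=\codim Q_W$, and similarly in $S'$. Hence $\rk\G\equiv\varepsilon(S)=\varepsilon(S')\equiv\rk\G'\pmod2$. Trim handles on the side of smaller rank.
\end{itemize}

Theorem~\ref{thm:graphs} now gives a PHE $u:\G\to\G'$ inducing $h$ on $E(\G)$. Corollary~\ref{cor:tight} gives homeomorphisms $k_i:Z_i\to Z_i'$ inducing $h$ on $E(Z_i)$. After an isotopy we may assume $k_i(p_i)=p_i'$.

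We claim that $u$ and $\bigsqcup k_i$ restrict to properly homotopic maps $\bigsqcup p_i\to\G'$. Every infinite set of indices contains a sequence along which $p_i$ converges to an end $e$ of $\G$. Along it, $u(p_i)\to h(e)$. By ($*$) we also have $E(Z_i)\to e$, hence $E(Z_i')\to h(e)$, and so $p_i'\to h(e)$ by ($*$) again. It follows that for each finite subgraph $K\subset\G'$ and all but finitely many $i$, the paths $u|_{p_i}$ and $k_i|_{p_i}$ lie in one component of $\G'\setminus K$. They are freely homotopic in that component, and Lemma~\ref{lem:diagonal} proves the claim.

By Fact~\ref{fact:glue}(2), $u$ extends to a PHE $\G\cup\bigcup Z_i\to\G'\cup\bigcup Z_i'$ that agrees with $k_i$ outside a compact subset of each $Z_i$. It induces $h$ on all ends, and Proposition~\ref{prop:spine} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:compact}]
Here $\Ein=\Eor=E$ and $E_\ell=E_\infty$. If $S$ is compact, then $r(S)=2g+b-1$. Otherwise take one tight pocket $Z$ containing all the ends. Then $S\setminus\Int Z$ is compact, of some genus $g_0$, with $b+1$ boundary circles. The spine therefore has rank $2g_0+b-1$. If $g<\infty$, then $g_0=g$ and $r(S)=2g+b-1$. If $g=\infty$, then $r(S)=\infty$ and $\varepsilon(S)\equiv b-1\pmod 2$.
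\end{proof}

\section{Dehn--Nielsen--Baer maps}\label{sec:DNB}

In this section $S$ is noncompact and orientable. The next two propositions together are Theorem~\ref{thm:existence}.

\subsection{Surfaces with dense punctures}

\begin{proposition}
If the punctures are dense in $\Ein(S)$, then $S$ admits a DNB map.
\end{proposition}

\begin{proof}
Fill in the punctures to obtain a surface $\bar S$, in which they form a closed discrete set. Choose a locally finite family of disjoint closed disks about them in $\bar S\setminus\partial S$. Let $S_0\subset S$ be the complement of the interiors of these disks, and let $\pi:S\to S_0$ be the radial retraction.

The surface $S_0$ has nonempty boundary, since $S$ has boundary or a puncture. A pocket of $S_0$ would be a pocket of $S$ with no puncture among its ends, so $\Ein(S_0)=\emptyset$. By Remark~\ref{rem:graph}, there is a PHE $\phi_0:S_0\to\G$ to a graph. Let $\psi_0$ be a proper homotopy inverse.

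Call a subset of $S$ \emph{bounded} if it is relatively compact in $\bar S$. Consider the maps $S\to S$ under which bounded sets have bounded preimages, and the homotopies that have this property uniformly in time. This class is closed under composition. It contains the radial homotopy from the identity to $\pi$, because the disks are locally finite. It contains all homeomorphisms and isotopies, because these extend over $S\cup E(S)$ and preserve the closed set of ends that are not punctures. Closed bounded subsets of $S_0$ are compact, so a member of this class with image in $S_0$ restricts to a proper map or homotopy of $S_0$.

Hence, for a homeomorphism $f$, the map $\pi f|_{S_0}$ is proper, and its proper homotopy class depends only on the isotopy class of $f$. Also $\pi f\pi g|_{S_0}\simeq_p\pi fg|_{S_0}$. So $\rho(f)=[\phi_0\pi f\psi_0]$ defines a homomorphism to $\Map(\G)$. It is a DNB map for $\phi=\phi_0\pi$.
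\end{proof}

\subsection{The remaining surfaces}

\begin{proposition}
If the punctures are not dense in $\Ein(S)$, then $S$ admits no DNB map.
\end{proposition}

\begin{proof}
Suppose that $\rho$ is a DNB map for $\phi:S\to\G$. For a closed curve $\gamma$ in $S$ and an edge $\eta$ of $\G$, let $|\gamma|_\eta$ be the number of times the cyclically reduced loop homotopic to $\phi(\gamma)$ crosses $\eta$. Put $|\gamma|=\sum_\eta|\gamma|_\eta$.

Represent $\rho(f)$ by a proper map that sends edges to edge paths. Only finitely many of these paths cross $\eta$. So there is a constant $C=C(f,\eta)$ with
\begin{equation}\label{eq:lipschitz}
|f(\gamma)|_\eta\le C\,|\gamma|\qquad\text{for all }\gamma.
\end{equation}

Some interior end has a neighborhood free of punctures. In particular $S$ has infinite type. Choose a pocket $Z$ without punctures, so small that $S\setminus Z$ carries a nonabelian subgroup of $\pi_1(S)$. Then $\partial Z$ is essential.

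\smallskip
\emph{Step 1. If $c\subset\Int Z$ is a simple closed curve with $|c|_\eta>0$, then there is a closed curve $d$ with $|T_c^k(d)|_\eta\to\infty$ as $k\to\infty$, where $T_c$ is the Dehn twist about $c$.}

Identify $\pi_1(S)$ with the free group $\pi_1(\G)$ so that $c$ is cyclically reduced. Consider the two ends of the axis of $c$ in the universal cover of $\G$. An element fixing one of them commutes with $c$, and no element carries one to the other. So for fixed $x$, the cancellation in $c^kxc^k$ is bounded independently of $k$. The same holds for $c^{k}xc^{-k}$ and $c^{-k}xc^{k}$ if $x$ does not commute with $c$.

If $c$ is nonseparating, let $d$ cross it once. Then $T_c^k(d)=dc^k$, for a suitable orientation of $c$. If $c$ separates, one side contains $S\setminus Z$. The other side lies in $Z$ and is neither a disk nor a punctured disk. So both sides have nonabelian fundamental group. Choose loops $x,y$ on the two sides that do not commute with $c$, and put $d=xy$. Then $T_c^k(d)=xc^kyc^{-k}$. In both cases $|T_c^k(d)|_\eta\ge k|c|_\eta-O(1)$.

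\smallskip
\emph{Step 2. For every edge $\eta$ there is a compact set $L_\eta$ such that $|c|_\eta=0$ for all simple closed curves $c\subset Z\setminus L_\eta$.}

Suppose not. Then we can inductively choose simple closed curves $c_n\subset\Int Z$ with $|c_n|_\eta>0$, and curves $d_n$ as in Step 1, so that the $c_n$ have disjoint, locally finite annular neighborhoods and the $n$th annulus misses $d_1,\dots,d_{n-1}$. Given $k_1,\dots,k_{n-1}$, put $\gamma_n=\big(\prod_{m<n}T_{c_m}^{k_m}\big)^{-1}(d_n)$, and choose $k_n$ with $|T_{c_n}^{k_n}(d_n)|_\eta>n|\gamma_n|$. The homeomorphism $f=\prod_nT_{c_n}^{k_n}$ satisfies $f(\gamma_n)=T_{c_n}^{k_n}(d_n)$ for every $n$. This contradicts \eqref{eq:lipschitz}.

\smallskip
\emph{Step 3.} Only finitely many edges $\eta$ have $|\partial Z|_\eta>0$. Choose an essential simple closed curve $c\subset Z$ that misses $L_\eta$ for all of them, for instance the boundary of a small pocket. Since $|c|>0$, there is an edge $\eta$ with $|c|_\eta>0$. By Step 2, $|\partial Z|_\eta=0$.

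Let $Y=Z\cap K_n$, where $\Int K_n$ contains $\partial Z\cup c\cup L_\eta$. Every boundary circle $a$ of $Y$ is essential and has $|a|_\eta=0$. So $\phi|_Y$ is homotopic to a map that is transverse to the midpoint of $\eta$ and sends $\partial Y$ away from it. The preimage of the midpoint is a finite union of circles. These are null-homotopic in $S$, because $\phi$ is $\pi_1$-injective. They therefore bound disks, and the disks lie in $Y$ because the circles of $\partial Y$ are essential. Homotoping $c$ off these disks shows that $|c|_\eta=0$, a contradiction.
\end{proof}

\section{The image of the induced map}\label{sec:image}

Let $f:S\to S'$ and $\beta$ be as in Theorem~\ref{thm:rigid}. Fix an exhaustion $\{K_n\}$ of $S'$, and let $\cA=\bigcup_n\fr K_n$. No circle of $\fr K_n$ bounds a disk. Indeed, such a disk cannot contain $K_n$, which meets $\partial S'$, and its interior cannot be a component of $S'\setminus K_n$. Since $\pi_1(S')$ is free, every component of $\cA$ is therefore $\pi_1$-injective.

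The hypothesis on $f$ concerns one boundary component at a time, and the given homotopies might all pass through one compact set. We first remove this difficulty.

\begin{lemma}\label{lem:assemble}
The maps $f|_{\partial S}$ and $\beta$ are properly homotopic in $S'$.
\end{lemma}

\begin{proof}
We may assume that $\partial S$ has infinitely many components, so that $S'$ is noncompact. We check the hypothesis of Lemma~\ref{lem:diagonal}. Fix $n\ge2$. For all but finitely many components $c$, both $f(c)$ and $\beta(c)$ miss $K_n$.

A nonzero mod $2$ chain of dimension two with boundary in $\partial S'$ contains every triangle of $S'$, so it is infinite. Hence distinct boundary circles have distinct classes in $H_1(S')$. Discarding finitely many more components, we may assume that if $c$ is a circle, then $[\beta(c)]$ is not in the image of the finite group $H_1(\fr K_n)$.

Let $H:c\times[0,1]\to S'$ be a proper homotopy from $f|_c$ to $\beta|_c$, transverse to $\fr K_n$. Then $H^{-1}(\fr K_n)$ is a finite union of circles in the interior of $c\times[0,1]$. Each of them bounds a disk there. This is automatic if $c$ is a line, and it follows from the assumption on $[\beta(c)]$ if $c$ is a circle.

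Since the components of $\fr K_n$ are $\pi_1$-injective, we can redefine $H$ on the outermost disks so that they map into $\fr K_n$. The complement of these disks is connected and contains $c\times\{0\}$, so it maps outside $K_n$. The new homotopy is proper and misses $K_{n-1}$.
\end{proof}

We will reduce to Nielsen's theorem for compact surfaces.

\begin{fact}[{\cite[Theorem 13.1]{Hem}}]\label{fact:nielsen}
Let $P,P'$ be compact surfaces with nonempty boundary, with $P$ not a disk. Let $g:P\to P'$ be a $\pi_1$-injective map that sends each component of $\partial P$ to a component of $\partial P'$ by a covering. Then $g$ is homotopic rel $\partial P$ either to a covering map or to a map into $\partial P'$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Lemma~\ref{lem:assemble} and Fact~\ref{fact:glue}(1), we may assume $f|_{\partial S}=\beta$. All further homotopies are rel $\partial S$.

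\smallskip
\emph{Step 1: cutting.} Make $f$ transverse to $\cA$. Then $f^{-1}(\cA)$ is a locally finite union of two-sided circles and compact arcs, and we fix a locally finite family of disjoint bicollars for them. Since $\beta$ is a homeomorphism, the preimage of an arc of $\cA$ contains exactly one arc. The preimage of a circle contains no arc. By $\pi_1$-injectivity, each essential circle of $f^{-1}(\cA)$ maps with nonzero degree to a circle of $\cA$.

After a homotopy in the bicollars that does not change $f^{-1}(\cA)$, each arc maps by a homeomorphism and each essential circle maps by a covering. In particular, $f$ is injective on the union $\Lambda$ of $\partial S$ and the arcs.

The \emph{pieces} of $S'$ and of $S$ are the closures of the components of $S'\setminus\cA$ and of $S\setminus f^{-1}(\cA)$. They are compact surfaces, since $f$ is proper. Each piece $P$ of $S$ maps into a piece $P'$ of $S'$, with $f(\partial P)\subset\partial P'$.

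\smallskip
\emph{Step 2: removing folds.} Call $P$ a \emph{fold} if it misses $\partial S$ and $f|_P$ is homotopic in $P'$, rel $\partial P$, to a map into a component $a$ of $\cA$. To remove a fold, perform this homotopy and then push to the other side of $a$. This deletes $\partial P$ from $f^{-1}(\cA)$ and leaves $f$ unchanged near the other components. The homotopy is supported in the union of $P$ and the bicollars of $\partial P$. It moves points only within the two pieces adjacent to $a$.

Number the components of $f^{-1}(\cA)$. Remove folds $P_1,P_2,\dots$ in turn, each time choosing a fold whose boundary contains a component with the least possible number. The sets $\partial P_k$ are disjoint unions of components of the original preimage, so they leave every compact set. If $L\subset S$ is compact, connected and meets $\partial S$, then $L\cap\partial P_k=\emptyset$ implies $L\cap P_k=\emptyset$. So the supports of the homotopies are locally finite in $S$. Each $a$ has finitely many preimage components and so is used finitely often. Hence the tracks of the supports are locally finite in $S'$. The homotopies therefore concatenate to a proper homotopy.

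The resulting map has no fold. Indeed, a fold of it would be a fold at all late stages, and then every late stage would delete one of a fixed finite set of components. We again call the resulting map $f$.

\smallskip
\emph{Step 3: straightening the pieces.} Suppose some circle of $f^{-1}(\cA)$ is inessential. Then an innermost one bounds a disk piece $P$. The loop $f|_{\partial P}$ is null-homotopic in its component of $\cA$, and $\pi_2(P')=0$. So $P$ is a fold, which is impossible.

All circles are thus essential. Consequently every piece $P$ is $\pi_1$-injective in $S$, and $f|_P:P\to P'$ is $\pi_1$-injective. Each component of $\partial P$ either covers a circle of $\cA$, or lies in $\Lambda$ and maps homeomorphically onto a component of $\partial P'$.

If $P$ is a disk, then $\partial P\subset\Lambda$. So a boundary circle of $P'$ is null-homotopic in $P'$, and $P'$ is a disk. Hence $f|_P$ is homotopic rel $\partial P$ to a homeomorphism.

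If $P$ is not a disk, apply Fact~\ref{fact:nielsen}. Suppose $f|_P$ were homotopic rel $\partial P$ into a component $J$ of $\partial P'$. Since $P$ is not a fold, $J$ is not a circle of $\cA$. So $\partial P\subset\Lambda$, and $f$ maps $\partial P$ homeomorphically onto $J$. This gives a retraction of $P$ onto $\partial P$, which cannot exist. Hence $f|_P$ is homotopic rel $\partial P$ to a covering of $P'$.

These homotopies take place within pieces, so together they form a proper homotopy. By transversality, adjacent pieces map to opposite sides of $\cA$. The final map is therefore a proper local homeomorphism, and so a covering. The preimage of $\partial S'$ is $\partial S$, on which the map equals $\beta$. So the covering has one sheet.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:image}]
The images lie in the stated subgroups because homeomorphisms preserve the boundary, as observed in \cite[Proposition 6.1]{DHK}. By Remark~\ref{rem:graph}, $\partial S\neq\emptyset$. Given $[g]\in\Map(\G)$, consider the PHE $f=\psi g\phi$ of $S$. If $f$ is properly homotopic to a homeomorphism $F$, then $[\phi F\psi]=[g]$.

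Suppose $[g]\in\Map(\G,\cB)$. For each boundary component $c$ we have $f|_c\simeq_p\psi\phi|_c$, and this is properly homotopic to the inclusion of $c$. Theorem~\ref{thm:rigid} with $\beta=\mathrm{id}$ gives a homeomorphism $F\simeq_pf$ that fixes $\partial S$ pointwise. So $[g]=\Theta([F])$.

Suppose $[g]\in\Map^\star(\G,\cB)$. For each $c$ there are a boundary component $\sigma(c)$ and a homeomorphism $\beta_c:c\to\sigma(c)$ with $f|_c\simeq_p\beta_c$. We claim that $\sigma$ can be taken to be a permutation. This is clear if distinct components give distinct unoriented classes in $\cB$. Otherwise two distinct components $c_1,c_2$ are properly homotopic in $S$, up to orientation. Then $c_1+c_2$ bounds a possibly infinite mod $2$ chain. This chain must be $[S]$, so $\partial S=c_1\cup c_2$. In that case $\cB$ has a single unoriented class, and we can take $\sigma=\mathrm{id}$.

The $\beta_c$ thus form a homeomorphism $\beta$ of $\partial S$. Theorem~\ref{thm:rigid} gives a homeomorphism $F\simeq_pf$, and $[g]=\widetilde\Theta([F])$.
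\end{proof}

\end{document}
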